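\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{\Delta}}
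\newcommand{\du}{\mathrm{d}}
\newcommand{\ud}{\mathfrak{d}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\DDer}{\operatorname{\mathbb{D}er}}
\newcommand{\ii}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\cc}[1]{[\![#1]\!]}
\newcommand{\db}[1]{\{\!\!\{#1\}\!\!\}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\VE}{VE}

\title[Integration of double Courant algebroids]{Noncommutative Lie theory and the integration of double Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every double Courant algebroid over a smooth algebra is integrable. The Courant algebroids that it induces on the representation schemes integrate to affine algebraic Lie 2-groupoids with 2-shifted symplectic forms. All these groupoids and forms come from a single cosimplicial associative algebra, as the Kontsevich--Rosenberg principle requires. We deduce this from a noncommutative version of Lie's third theorem, valid for bisymplectic $\NN Q$-algebras of any weight. Without assuming smoothness or non-degeneracy, we also prove that the foliations defined on the representation schemes by a double Courant--Dorfman algebra or a double Poisson bracket have algebraic leaves. Both results are false for general Courant algebroids on affine varieties.

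\medskip
\noindent\textbf{Keywords:} Double Courant algebroids, Lie's third theorem, shifted symplectic Lie $n$-groupoids, bisymplectic $\NN Q$-algebras, algebraic leaves, Kontsevich--Rosenberg principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $A$ be a finitely generated associative algebra over $\CC$. According to the Kontsevich--Rosenberg principle \cite{KR}, a structure on $A$ deserves a geometric name if it induces the structure of that name on all the representation schemes $\Rep(A,N)$. The double Poisson brackets of Van den Bergh \cite{VdB08} obey this principle, and so do the double Courant--Dorfman algebras of \'Alvarez-C\'onsul, Fern\'andez and Heluani \cite{AFH}. A double Courant--Dorfman algebra $E$ with non-degenerate pairing is called a \emph{double Courant algebroid}. It induces a Courant algebroid $E_N$ on $\Rep(A,N)$.

These structures are infinitesimal, in the sense in which a Lie algebra is. In this paper we construct the corresponding global objects. They turn out to exist for every smooth algebra $A$, and to be algebraic.

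\subsection{}
In commutative geometry, the question of which global object corresponds to a Courant algebroid was raised by Liu, Weinstein and Xu \cite{LWX}. By the work of \v Severa and Roytenberg \cite{Roy02,Sev05}, a Courant algebroid is a symplectic $\NN Q$-manifold of weight $2$, and \v Severa proposed that a symplectic $\NN Q$-manifold of weight $n$ should integrate to an $n$-shifted symplectic Lie $n$-groupoid. His construction yields an infinite-dimensional simplicial manifold, or a finite-dimensional local groupoid \cite{SS}. Finite-dimensional integrations have been constructed for particular classes, such as exact Courant algebroids \cite{LS} and certain doubles of Lie bialgebroids \cite{MT}; see \cite{CZ,Ron} for further references. Already in weight $1$ there are obstructions \cite{CF}.

One cannot expect \emph{algebraic} integrations in general. Let $L$ be the trivial line bundle on $\CC^2$, regarded as a Lie algebroid with anchor $x\partial_x+\sqrt2\,y\partial_y$. The generic leaves of the Courant algebroid $L\oplus L^*$ are Zariski dense curves, whereas the orbits of an algebraic Lie 2-groupoid are constructible sets.

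\subsection{}
Our main result (Theorem~\ref{thm:main}) says that none of these difficulties occurs in noncommutative geometry.

\begin{quote}
\emph{Let $E$ be a double Courant algebroid over a smooth algebra. There are a cosimplicial smooth algebra $\cG_\bullet$ and Karoubi--de Rham forms $\varpi_m\in\DR^{4-m}\cG_m$, for $m=0,1,2$, such that for every $N$, the pair $(\Rep(\cG_\bullet,N),\tr\varpi)$ is a $2$-shifted symplectic affine algebraic Lie $2$-groupoid integrating $E_N$.}
\end{quote}

The meaning of `integrating' is given in Definition~\ref{def:integrates}. It includes recovering both the $\NN Q$-manifold and its symplectic form by differentiation. No hypothesis is made on the anchor, whose rank may vary.

This is the case $n=2$ of a general form of Lie's third theorem. Every $\NN Q$-algebra of weight $n$ integrates, functorially, to algebraic Lie $n$-groupoids (Theorem~\ref{thm:groupoid} and Proposition~\ref{prop:diff}), and every bisymplectic form on it integrates to $n$-shifted symplectic forms (Theorem~\ref{thm:forms}). To apply these results, we attach a bisymplectic $\NN Q$-algebra to any double Courant algebroid over a smooth algebra (Proposition~\ref{prop:courant}). For quiver path algebras, the relation between these two notions was studied in \cite{ACF}.

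\subsection{}
\v Severa's integration uses maps from a commutative dg algebra to the differential forms on simplices, and is therefore transcendental. For an associative dg algebra one may use simplicial cochains instead, and these are finite-dimensional. To obtain groupoids rather than categories, we use cochains on the \emph{thick} simplices, that is, the nerves of pair groupoids.

This device is due to Behrend and Getzler \cite{BG}, who applied it to the nerve of a finite-dimensional dg algebra. In our terms, they treat the case where the base algebra is $\CC$ and the differential is quadratic. Related constructions are the Dold--Kan correspondence for rings of Castiglioni and Corti\~nas \cite{CC} and, in weight $1$, Roiter's representations of bocses \cite{Roi}. The point here is that the method works over an arbitrary smooth base and for an arbitrary differential. The reason is that the bimodule of noncommutative 1-forms on the cochain algebra of a thick simplex is contractible (Lemma~\ref{lem:contract}).

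The symplectic form requires more work, because the cup product is not commutative, so that integration over a simplex does not kill commutators. We lift the form to the $X$-complex of Cuntz and Quillen \cite{CQ95b}, and use the same contractibility to extend integration to this complex. The closest earlier result is Pridham's formal integration property \cite{Pri}: if a noncommutative derived Artin prestack has an affine atlas, then its shifted bisymplectic structures are determined by those on the formal completion of the atlas. There the global object is given in advance, whereas here it has to be constructed. Our argument does not use \cite{Pri}.

\subsection{}
For an arbitrary finitely generated algebra $A$ the schemes $\Rep(A,N)$ are singular, and the above construction does not apply. Our second result (Theorem~\ref{thm:leaves} and Corollary~\ref{cor:leaves}) shows that one of its main consequences survives.

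\begin{quote}
\emph{For every finitely generated double Courant--Dorfman algebra or double Poisson algebra, the leaves in $\Rep(A,N)$ are locally closed algebraic subvarieties.}
\end{quote}

Algebraicity of symplectic leaves is a strong condition on a Poisson variety \cite{BrG}. For Poisson structures on moduli spaces it is usually proved by identifying the leaves, as in \cite{HP}. Our proof needs no such description. It uses only direct sums and block triangular matrices, in the manner of free function theory \cite{KVV}.

\subsection{}
The following chart summarizes the integration results.

\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline
\textbf{Geometry}&\textbf{Bisymplectic $\NN Q$-algebra}&\textbf{Global object}\\
\hline\hline
Double Poisson&weight $1$&Symplectic groupoid\\
\hline
Double Courant&weight $2$&$2$-shifted symplectic Lie $2$-groupoid\\
\hline
&weight $n$&$n$-shifted symplectic Lie $n$-groupoid\\
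\hline
\end{tabular}
\end{center}

\section{Notation and conventions}

Algebras are associative and unital over $\CC$, and $\otimes=\otimes_\CC$. We work over $R=\bigoplus_{\nu\in I}\CC\nu$, where $I$ is a finite set of orthogonal idempotents, so that quiver path algebras are included. The reader may take $R=\CC$. For $N\in\NN^I$, let $\MM_N$ be the $R$-algebra of square matrices of size $\sum N_\nu$, with $\nu$ acting as the $\nu$-th block projector.

For an $R$-algebra $A$, the scheme $\Rep(A,N)=\Spec A_N$ represents the functor $\cO\mapsto\Hom_R(A,\cO\otimes\MM_N)$. We identify $a\in A$ with its universal matrix $(a_{ij})$. An $A$-bimodule $E$ determines an $A_N$-module $E_N$, generated by the entries $e_{ij}$ of its elements \cite[\S3.3]{VdB08a}. For a matrix $\phi$, we put
\[
e^\phi=\tr(e\phi)=\textstyle\sum e_{ij}\phi_{ji}.
\]
The dual bimodule is $E^\vee=\Hom_{A\otimes A^{\mathrm{op}}}(E,A\otimes A)$. Elements of tensor products are written $v=v'\otimes v''$, omitting the sum.

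All signs follow the Koszul rule for the total parity. For a graded algebra $B$ and a bimodule $M$, we put $M_\natural=M/[B,M]$. We write $(\Omega^\bullet_RB,\du)$ for the noncommutative relative forms, $\DR^\bullet_RB=(\Omega_R^\bullet B)_\natural$ for the Karoubi--de Rham complex, and $\DDer_RB=(\Omega^1_RB)^\vee$ for the double derivations. The trace is a map of complexes $\DR^\bullet_RB\to\Omega^\bullet(\Rep(B,N))$. Separately from these, we use the bimodule $\Omega^1B=\ker(B\otimes B\to B)$, whose universal derivation is denoted by $\ud$ and has degree $0$.

\section{Basics on noncommutative geometry and higher groupoids}

\subsection{$\NN Q$-algebras}
An $R$-algebra $A$ is \emph{smooth} if it is finitely generated and $\Omega^1_RA$ is a projective bimodule. The second condition holds if and only if $R$-algebra maps from $A$ lift along square-zero extensions \cite{CQ95a}. In particular, the schemes $\Rep(A,N)$ are then smooth.

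\begin{definition}
An \emph{$\NN Q$-algebra of weight $n\geq1$} is a dg algebra $(\cA,Q)$, where $\cA=T_AV$ is the tensor algebra of a finitely generated projective graded bimodule $V=V^1\oplus\dots\oplus V^n$ over a smooth $R$-algebra $A$, and $Q$ is an $R$-linear differential of degree $1$. The degree in $\cA$ is called \emph{weight}.
\end{definition}

We will use two standard properties of such tensor algebras \cite[\S5]{CQ95a}. First, $\Omega^1_R\cA$ is a finitely generated projective graded bimodule. Second, maps of graded $R$-algebras from $\cA$ lift along square-zero extensions: one lifts on $A$, and then on $V$.

The graded scheme $Y_N=\Rep(\cA,N)$ has algebra of functions $\cA_N=\operatorname{Sym}_{A_N}V_N$. It is an $\NN Q$-manifold with base $\Rep(A,N)$. Its tangent complex at a point $x\colon A\to\MM_N$ is $\Der_R(\cA,\MM_N)$, which lies in degrees $-n,\dots,0$.

We extend $Q$ to a derivation of $\Omega^\bullet_R\cA$ anticommuting with $\du$. A form $\omega\in\DR^2_R\cA$ of weight $n$ with $\du\omega=Q\omega=0$ is \emph{bisymplectic} if contraction with $\omega$ is an isomorphism $\DDer_R\cA\to\Omega^1_R\cA$ \cite{CBEG,ACF}. In this case $\tr\omega$ is a symplectic form on $Y_N$ for every $N$.

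\subsection{Shifted symplectic Lie $n$-groupoids}
We follow \cite{BG,CZ}. An \emph{algebraic Lie $n$-groupoid} is a simplicial scheme $X_\bullet$, with each $X_m$ smooth and of finite type, whose horn maps $X_m\to\Hom(\Lambda^m_i,X)$ are smooth and surjective for $m\geq1$ and are isomorphisms for $m>n$. A morphism $\tX\to X$ is a \emph{hypercover} if the maps
\[
\tX_m\lto X_m\times_{\Hom(\partial\Delta^m,X)}\Hom(\partial\Delta^m,\tX)
\]
are smooth and surjective. In that case $\tX$ and $X$ present the same stack.

An \emph{$n$-shifted $2$-form} on $X$ is a collection of forms $\varpi_m\in\Omega^{n+2-m}(X_m)$, $0\leq m\leq n$, which vanish on pull-back by the degeneracies and satisfy
\begin{equation}\label{eq:cocycle}
\delta\varpi_{m-1}+(-1)^m\du\varpi_m=0\qquad(0\leq m\leq n+1).
\end{equation}
Here $\delta$ is the alternating sum of the pull-backs by the faces, and $\varpi_{-1}=\varpi_{n+1}=0$.

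For $x\in X_0$, the tangent spaces at the degeneracies of $x$ form a simplicial vector space $T_xX_\bullet$. The form is \emph{$n$-shifted symplectic} if, for all $x$ and $l$, the pairing
\begin{equation}\label{eq:pairing}
H_l(T_xX_\bullet)\times H_{n-l}(T_xX_\bullet)\lto\CC,\qquad
(u,v)\longmapsto\sum\sgn(\sigma,\sigma')\,\varpi_n(\sigma^*u,\sigma'^*v)
\end{equation}
is perfect. The sum runs over the shuffles, that is, the injective monotone maps $(\sigma,\sigma')\colon[n]\to[l]\times[n-l]$.

\subsection{Differentiation}\label{sub:diff}
For an algebra or superalgebra $F$, the normalized cochains of the cosimplicial algebra $F^{\otimes(\bullet+1)}$, with the cup product, form the universal dg algebra generated by $F$. We denote its differential, and that of all cochain algebras, by $D$.

Let $\Theta=\Spec\CC[\theta]$ be the odd line, and $\Theta^{\bullet+1}$ the nerve of its pair groupoid. Its normalized cochain algebra is the free supercommutative algebra
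\[
S=\CC[\theta,\epsilon],\qquad\epsilon=D\theta,
\]
where $\epsilon$ is even and has cochain degree $1$. Indeed, applying $D$ to $\theta^2=0$ gives $\epsilon\theta=\theta\epsilon$.

Following \v Severa \cite{Sev06}, we say that $X_\bullet$ \emph{differentiates} to an $\NN Q$-manifold $Y$ if $Y$ represents the functor sending a superscheme $U$ to the set of simplicial maps $\Theta^{\bullet+1}\times U\to X_\bullet$, with the grading and the homological vector field induced by the dilations and translations of $\Theta$.

Given a simplicial map $\Theta^{\bullet+1}\times Y\to\tX_\bullet$, we can pull back a normalized form $\alpha\in\Omega^p(\tX_m)$ and keep only the differentials along $Y$. The result is a normalized cochain $\epsilon^m(\alpha_0+\theta\alpha_1)\in S\otimes\Omega^p(Y)$. The \emph{van Est image} of $\alpha$ is $\VE(\alpha)=\alpha_0$.

\begin{definition}\label{def:integrates}
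An $n$-shifted symplectic algebraic Lie $n$-groupoid $(\tX,\varpi)$ \emph{integrates} a symplectic $\NN Q$-manifold $(Y,\omega_Y)$ of weight $n$ if the following hold.
\begin{enumerate}
\item There is a hypercover $\tX\to X$, equal to the identity on objects, onto an algebraic Lie $n$-groupoid $X$ that differentiates to $Y$.
\item The universal map $\Theta^{\bullet+1}\times Y\to X_\bullet$ has a lift to $\tX_\bullet$ for which $\VE(\varpi_n)=\omega_Y$ and $\VE(\varpi_m)=0$ for $m<n$.
\end{enumerate}
To integrate a Courant algebroid is to integrate its symplectic $\NN Q$-manifold.
\end{definition}

\section{Integration of $\NN Q$-algebras}\label{sec:groupoid}

Throughout \S\ref{sec:groupoid} and \S\ref{sec:forms}, $(\cA,Q)$ is an $\NN Q$-algebra of weight $n$, and $N$ is a dimension vector.

\subsection{Cochains on thick simplices}
The \emph{thick simplex} $\tD^m$ is the nerve of the pair groupoid of $[m]=\{0,\dots,m\}$. Its $k$-simplices are all sequences $(i_0,\dots,i_k)$ in $[m]$, and the monotone ones form $\Delta^m\subset\tD^m$. For a simplicial subset $L\subset\tD^m$, let $C(L)$ be the dg algebra of normalized cochains. It is finite-dimensional in each degree. The algebra
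\[
\cC_m=C(\tD^m)
\]
is the universal dg algebra generated by $F=\CC^{[m]}$. Thus $\cC_m=T_F(\Omega^1F)$ as a graded algebra, and its cohomology is $\CC$.

On $R$-algebras $B$, consider the functor
\[
B\longmapsto\Hom_{\text{dg $R$-alg}}\big(\cA,\,C(L)\otimes B\big).
\]
It is corepresented by an $R$-algebra $\cA\{L\}$. The generators are the values $a(\sigma)$, for $a\in\cA^k$ and $\sigma$ a non-degenerate $k$-simplex of $L$, and the relations say that these values define a morphism. It suffices to take $a$ in a finite set of generators, so $\cA\{L\}$ is finitely generated. We put
\[
\cG_m=\cA\{\tD^m\},\qquad X(L)=\Rep(\cA\{L\},N),\qquad\tX_m=X(\tD^m)=\Rep(\cG_m,N).
\]
Then $\cG_\bullet$ is a cosimplicial $R$-algebra, functorial in $\cA$, with $\cG_0=A$.

\begin{lemma}\label{lem:contract}
Let $\cC=\cC_m$.
\begin{enumerate}
\item[(a)] The dg bimodule $\Omega^1\cC$ is contractible.
\item[(b)] Let $J$ be an acyclic dg $\cC$-bimodule, $B$ an $R$-algebra, $M$ a $B$-bimodule, and $x,x'\colon\cA\to\cC\otimes B$ two morphisms of dg $R$-algebras. Let $\cA$ act on $J\otimes M$ through $x$ on the left and through $x'$ on the right. Then the complex $\Der_R(\cA,J\otimes M)$ is acyclic.
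\end{enumerate}
\end{lemma}

\begin{proof}
Since $\cC=T_F(\Omega^1F)$, there is a derivation $h\colon\cC\to\Omega^1\cC$ of degree $-1$ with $h(f)=0$ and $h(Df)=\ud f$ for $f\in F$. The derivations $Dh+hD$ and $\ud$ agree on $f$ and on $Df$, so they are equal. Hence the bimodule endomorphism of $\Omega^1\cC$ corresponding to $h$ is a contraction. This proves (a).

For (b), consider the functor sending an arbitrary dg $\cC$-bimodule $J$ to $\Der_R(\cA,J\otimes M)$. It preserves contractibility. It is exact, because $\Omega^1_R\cA$ is projective as a graded bimodule. Apply it to the exact sequences
\begin{gather*}
0\lto\Omega^1\cC\otimes_\cC J\lto\cC\otimes J\lto J\lto0,\\
0\lto(\cC\otimes J)\otimes_\cC\Omega^1\cC\lto\cC\otimes J\otimes\cC\lto\cC\otimes J\lto0,
\end{gather*}
where all terms carry the outer bimodule structure. The two left-hand terms are contractible by (a). If $J$ is acyclic, it is contractible as a complex of vector spaces, so $\cC\otimes J\otimes\cC$ is a contractible bimodule. The second sequence now gives the assertion for $\cC\otimes J$, and the first one gives it for $J$.
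\end{proof}

\begin{lemma}\label{lem:lift}
Let $L\subset\tD^m$ be a contractible simplicial subset.
\begin{enumerate}
\item[(a)] The restriction map $\tX_m\to X(L)$ is smooth, and the algebra $\cG_m$ is smooth.
\item[(b)] Let $L\subset L'\subset\tD^m$, where $L'$ is contractible and has the same simplices as $L$ in dimensions less than $n$. If two points of $\tX_m$ agree on $L$, then they agree on $L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $J$ of $\cC_m\to C(L)$ is acyclic. Let $B\to B/M$ be a square-zero extension of $R$-algebras. Suppose we are given compatible morphisms from $\cA$ to $\cC_m\otimes B/M$ and to $C(L)\otimes B$. The map
\[
\cC_m\otimes B\lto(\cC_m\otimes B/M)\times_{C(L)\otimes B/M}(C(L)\otimes B)
\]
is surjective, with square-zero kernel $J\otimes M$. So there is a lift $x\colon\cA\to\cC_m\otimes B$ as a map of graded $R$-algebras. The defect $Dx-xQ$ is a $1$-cocycle in $\Der_R(\cA,J\otimes M)$. By Lemma~\ref{lem:contract}, it is the coboundary of a derivation $z$ of degree $0$, and then $x-z$ is a lift compatible with the differentials.

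Taking $B=\cO\otimes\MM_N$ with $\cO$ commutative, we see that $\tX_m\to X(L)$ is formally smooth. It is of finite type, hence smooth. Taking $L$ to be a vertex and using the smoothness of $A$, we see that $\cG_m$ is smooth.

For (b), let $J'=\ker(C(L')\to C(L))$. This is an acyclic $\cC_m$-bimodule in degrees $\geq n$. The difference of the two restrictions to $L'$ is a $0$-cocycle in $\Der_R(\cA,J'\otimes\MM_N)$, where the two points define the left and right actions. This complex is acyclic by Lemma~\ref{lem:contract}. It vanishes in degree $-1$, since $\cA$ is generated in weights $\leq n$. So the difference is zero.
\end{proof}

\subsection{The groupoids}
Put $P_m=X(\Delta^m)$. By Lemma~\ref{lem:lift}, the map $\tX_m\to P_m$ is smooth, so its image is an open subscheme $X_m\subset P_m$. These images form a simplicial scheme $X_\bullet$.

\begin{theorem}\label{thm:groupoid}
The simplicial schemes $\tX_\bullet=\Rep(\cG_\bullet,N)$ and $X_\bullet$ are algebraic Lie $n$-groupoids with scheme of objects $\Rep(A,N)$. The map $\tX\to X$ is a hypercover, and it is an isomorphism if $n=1$.
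\end{theorem}

\begin{proof}
For $K\subset\Delta^m$, let $\widetilde K\subset\tD^m$ be the union of the thick simplices spanned by the simplices of $K$. The inclusion $K\subset\widetilde K$ is a weak homotopy equivalence \cite[\S1]{JT}. Since cochains turn colimits into limits,
\[
\Hom(K,P)=X(K),\qquad\Hom(K,\tX)=X(\widetilde K).
\]

We first prove the surjectivity statements. For $0<i<m$, the kernel $J$ of $C(\Delta^m)\to C(\Lambda^m_i)$ is spanned by the cochains dual to $\Delta^m$ and to its $i$-th face. Both simplices start at $0$ and end at $m$. Hence $J^2=0$, and $C(\Delta^m)$ acts on $J$ through the vertex $0$ on the left and the vertex $m$ on the right. Therefore $J$ is a contractible bimodule. As in the proof of Lemma~\ref{lem:lift}, any morphism $\cA\to C(\Lambda^m_i)\otimes\MM_N$ lifts to $C(\Delta^m)\otimes\MM_N$. In other words, $P(\CC)$ is a quasi-category.

We now use a theorem of Joyal \cite[Proposition 1.20]{JT}: for a quasi-category $\mathcal Q$, restriction to $\Delta^m\subset\tD^m$ is a trivial fibration from the simplicial set $m\mapsto\Hom(\tD^m,\mathcal Q)$ to the largest Kan subcomplex of $\mathcal Q$. For $\mathcal Q=P(\CC)$, the source is $\tX(\CC)$, so the target is $X(\CC)$. Thus both are Kan complexes, and the horn maps and relative matching maps are surjective on closed points. They are then surjective, all the schemes being of finite type.

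Next, apply Lemma~\ref{lem:lift}(a) to the contractible subsets
\[
\widetilde{\Lambda^m_i},\qquad\Delta^m\cup\widetilde{\partial\Delta^m},\qquad\Lambda^m_i .
\]
The first gives smoothness of the horn maps of $\tX$, and the second gives smoothness of the relative matching maps of $\tX\to X$. The third shows that the composite $\tX_m\to X_m\to X(\Lambda^m_i)$ is smooth. Since $\tX_m\to X_m$ is smooth and surjective, the horn maps of $X$ are smooth. The schemes $\tX_m$ are smooth because $\cG_m$ is, and hence so are the $X_m$.

Finally, $\Lambda^m_i\subset\Delta^m$ and $\widetilde{\Lambda^m_i}\subset\tD^m$ contain all simplices of dimension $\leq m-2$. For $m>n$, Lemma~\ref{lem:lift}(b) shows that the horn maps of $X$ and $\tX$ are injective on closed points. Being smooth and bijective, they are isomorphisms. For $n=1$, the same argument applies to $\Delta^m\subset\tD^m$.
\end{proof}

\begin{example}
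Let $\cA=T(B^*[-1])$ be the cobar construction on the dual of a finite-dimensional algebra $B$. A point of $\tX_m$ is a family $b_{ij}\in\MM_N(B)$, for $i,j\in[m]$, with $b_{ii}=0$ and $(1+b_{ij})(1+b_{jk})=1+b_{ik}$. Thus $\tX$ is the nerve of $\mathrm{GL}_N(B)$, whereas $P$ is the nerve of the monoid $\MM_N(B)$.
\end{example}

\subsection{Differentiation of the groupoids}

\begin{proposition}\label{prop:diff}
The Lie $n$-groupoid $X$ differentiates to $Y_N$, and the universal map $\Theta^{\bullet+1}\times Y_N\to X_\bullet$ has a canonical lift to $\tX_\bullet$.
\end{proposition}

\begin{proof}
Let $\cO$ be a supercommutative algebra. A simplicial map $\Theta^{\bullet+1}\times\Spec\cO\to P_\bullet$ sends closed points to totally degenerate simplices, so it factors through the open subscheme $X_\bullet$. By the definition of $P$, such a map is the same as a morphism from $\cA$ to the normalized cochains of $\Theta^{\bullet+1}$ with coefficients in $\cO\otimes\MM_N$. That is, it is a morphism of dg $R$-algebras
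\[
\Phi\colon\cA\lto S\otimes\cO\otimes\MM_N
\]
that preserves parity and sends weight to cochain degree.

Write $\Phi(a)=\epsilon^{|a|}(y(a)+\theta y'(a))$, where $|a|$ is the weight. Compatibility with the differentials means that $y'=yQ$, so
\begin{equation}\label{eq:Phi}
\Phi(a)=\epsilon^{|a|}\big(y(a)+\theta\,y(Qa)\big).
\end{equation}
This map is multiplicative if and only if $y\colon\cA\to\cO\otimes\MM_N$ is. Hence the functor is represented by $Y_N$. By \eqref{eq:Phi}, dilations of $\theta$ induce the weight grading, and translations induce $Q$.

Let $e_0,\dots,e_m\in\cC_m^0$ be the characteristic functions of the vertices. The element $\sum e_i\theta_i$ has square zero, so by the universal property of $S$ it defines a morphism
\[
j_m\colon S\lto\cC_m\otimes\cO(\Theta^{m+1}),\qquad\theta\longmapsto\textstyle\sum e_i\theta_i,
\]
natural in $[m]$. Evaluation of $j_m$ on the simplex $(0,\dots,m)$ is the identification of \S\ref{sub:diff}. So the composites $(j_m\otimes1)\Phi$, for the universal $\Phi$, give the required lift.
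\end{proof}

\section{Integration of bisymplectic forms}\label{sec:forms}

\subsection{The $X$-complex}
For a dg algebra $B$, consider the chain maps
\[
\beta\colon(\Omega^1B)_\natural\to B,\quad a\,\ud b\mapsto[a,b],\qquad\text{and}\qquad\ud\colon B\to(\Omega^1B)_\natural .
\]
They satisfy $\beta\ud=0$ and $\ud\beta=0$ \cite{CQ95b}. Let $\cK(B)$ be the total complex of
\[
B\xleftarrow{\ \beta\ }(\Omega^1B)_\natural\xleftarrow{\ \ud\ }B\xleftarrow{\ \beta\ }(\Omega^1B)_\natural\xleftarrow{\ \ud\ }\cdots,
\]
formed with \emph{direct sums}. An element of degree $i$ in column $j\geq0$ has total degree $i-j$. Column $0$ is a subcomplex $B\subset\cK(B)$, and projection to this column induces a chain map $\cK(B)\to B_\natural$.

For dg algebras $C$ and $B$, there is a natural partial trace
\begin{equation}\label{eq:tau}
\tau\colon\cK(C\otimes B)\lto\cK(C)\otimes B_\natural .
\end{equation}
In even columns it is the obvious projection. In odd columns it is induced by the derivation $\ud\otimes1\colon C\otimes B\to\Omega^1C\otimes B$, so it sends $(c\otimes b)\,\ud(c'\otimes b')$ to $\pm\,c\,\ud c'\otimes bb'$. It commutes with $\beta$ and $\ud$, because $bb'=\pm b'b$ in $B_\natural$.

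Let $W=\Omega^\bullet_R\cA$, with differential $Q+\du$. Let $\cK^p\subset\cK(W)$ be the part of form degree $p$. The differential of $\cK(W)$ is $D'+\du$, where $D'$ combines $Q$, $\beta$ and $\ud$ and preserves $p$, while $\du$ raises $p$ by one.

\begin{lemma}\label{lem:source}
For $p\geq1$, the surjection $(\cK^p,D')\to(\DR^p_R\cA,Q)$ has acyclic kernel.
\end{lemma}

\begin{proof}
This is the usual computation for a tensor algebra; we check that it respects $Q$. We have $W=T_\cA W^1$, and $W^p$ is a projective graded $\cA$-bimodule. Let $U\subset(\Omega^1W)_\natural$ be the span of the classes $w\,\ud a$, with $w\in W^p$ and $a\in\cA$. It is the image of $W^p\otimes_{\cA\otimes\cA^{\mathrm{op}}}\Omega^1\cA$. On the latter space $\beta$ is injective, because its kernel is the Hochschild homology $H_1(\cA,W^p)=0$. So $\beta\colon U\to[\cA,W^p]$ is an isomorphism of complexes. The copies of $U$ in the odd columns and of $[\cA,W^p]$ in the even columns form a subcomplex of $\cK^p$. It is a direct sum of cones of isomorphisms, hence acyclic.

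In the quotient, every column is $Z=W^p/[\cA,W^p]$. In the odd columns the identification is $w\,\ud w'\mapsto ww'$, for $w\in W^{p-1}$ and $w'\in W^1$. Let $t$ be the signed cyclic permutation of the $p$ factors of $Z$. It commutes with $Q$, and $t^p=1$. The maps $\beta$ and $\ud$ become $1-t$ and $1+t+\dots+t^{p-1}$. Decompose $Z$ into the $t$-invariants and their complement $(1-t)Z$. The quotient complex is then the direct sum of the invariants in column $0$ and of cones of isomorphisms. The invariants map isomorphically onto $Z/(1-t)Z=\DR^p_R\cA$.
\end{proof}

\subsection{Integration over thick simplices}
The complexes $\cK(\cC_m)$ form a simplicial object. Let $\partial$ be the alternating sum of its face maps. Let $\ev_m\colon\cC^m_m\to\CC$ be evaluation on $(0,\dots,m)$, so that $\ev_m\circ D=\ev_{m-1}\circ\,\partial$. We also write $D$ for the total differential of $\cK(\cC_m)$.

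\begin{lemma}\label{lem:target}
There are linear maps $\int_m\colon\cK(\cC_m)\to\CC$, for $m\geq0$, such that $\int_m$ vanishes outside degree $m$ and on the images of the degeneracies, restricts to $\ev_m$ on column $0$, and satisfies
\begin{equation}\label{eq:stokes}
\textstyle\int_m\circ\,D=\int_{m-1}\circ\,\partial\qquad\big(\int_{-1}=0\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contract}(a), the odd columns of $\cK(\cC_m)$ are acyclic. For $j$ even, column $j$ has cohomology $\CC$, in total degree $-j$. Since we use direct sums, the filtration by columns is exhaustive. Hence $\cK(\cC_m)/\cC_m$ has no cohomology in degrees $\geq0$.

Let $\overline\cK_m$ and $\overline\cC_m$ be the quotients by the images of the degeneracies. By the Dold--Kan decomposition, this quotient is a natural direct summand. So $\overline\cC_m\subset\overline\cK_m$, and $\overline\cK_m/\overline\cC_m$ has no cohomology in degrees $\geq0$ either. The maps $\partial$ and $\ev_m$ descend to these quotients.

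As $\cC_0=\CC$, we can take $\int_0=\ev_0$. Suppose $m\geq1$ and $\int_{m-1}$ is constructed. The functional $\varphi=\int_{m-1}\circ\,\partial$ on $\overline\cK_m^{\,m-1}$ kills coboundaries, because $\partial^2=0$. On the subspace $\overline\cC_m^{\,m}+D\overline\cK_m^{\,m-1}$, put
\[
\textstyle\int_m(c+Dz)=\ev_m(c)+\varphi(z).
\]
This is well defined. Indeed, if $c+Dz=0$, then $z$ is a cocycle of degree $m-1\geq0$ modulo $\overline\cC_m$. So $z=c'+Dz'$ with $c'\in\overline\cC_m$. Then $c=-Dc'$, and
\[
\varphi(z)=\varphi(c')=\ev_m(Dc')=-\ev_m(c).
\]
Extend $\int_m$ linearly to all of $\overline\cK_m^{\,m}$.
\end{proof}

We fix such functionals once and for all. They do not depend on $\cA$.

\subsection{The shifted symplectic form}

\begin{theorem}\label{thm:forms}
Let $\omega\in\DR^2_R\cA$ be a bisymplectic form of weight $n$. There are normalized forms $\varpi_m\in\DR_R^{n+2-m}\cG_m$, for $0\leq m\leq n$, which satisfy \eqref{eq:cocycle} and have the following property. For every $N$, the pair $(\Rep(\cG_\bullet,N),\tr\varpi)$ is an $n$-shifted symplectic affine algebraic Lie $n$-groupoid that integrates $(Y_N,\tr\omega)$.
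\end{theorem}

\begin{proof}
By Theorem~\ref{thm:groupoid} and Proposition~\ref{prop:diff}, it remains to construct $\varpi$, to compute its van Est image, and to prove that it is non-degenerate.

\smallskip\noindent\emph{Step 1: construction.}
By Lemma~\ref{lem:source}, $\omega$ lifts to a $D'$-cocycle $\widehat\omega_2\in\cK^2$. Since $\du\omega=0$, the $D'$-cocycle $\du\widehat\omega_2$ lies in the kernel of $\cK^3\to\DR^3_R\cA$. So it equals $-D'\widehat\omega_3$, for some $\widehat\omega_3$ in this kernel. Continuing, we obtain a formal sum
\[
\widehat\omega=\sum_{p\geq2}\widehat\omega_p,\qquad\widehat\omega_p\in\cK^p,\qquad(D'+\du)\,\widehat\omega=0,
\]
of total degree $n+2$, where $\widehat\omega_p$ maps to zero in $\DR^p_R\cA$ for $p\geq3$.

The universal morphism $\cA\to\cC_m\otimes\cG_m$ extends to a morphism
\[
x_m\colon W\lto\cC_m\otimes\Omega^\bullet_R\cG_m
\]
that takes $Q$ to $D$ and commutes with $\du$. Using \eqref{eq:tau}, define
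\begin{equation}\label{eq:varpi}
\varpi_m=\big(\textstyle\int_m\otimes1\big)\,\tau\,x_m(\widehat\omega)\in\DR_R^{n+2-m}\cG_m .
\end{equation}
Only the term with $p=n+2-m$ contributes. In particular, $\varpi_m=0$ for $m>n$.

The maps $x_m$ are natural in $[m]$: applying a simplicial operator to the factor $\cC_m$ has the same effect as applying the corresponding cosimplicial operator to the other factor. Since $\int_m$ kills degeneracies, $\varpi_m$ is normalized. Applying $(\int_m\otimes1)\tau x_m$ to the equation $(D'+\du)\widehat\omega=0$ and using \eqref{eq:stokes}, we obtain \eqref{eq:cocycle}.

\smallskip\noindent\emph{Step 2: the van Est image.}
The universal map \eqref{eq:Phi} extends, by the same formula, to a morphism $\Phi\colon W\to S\otimes\Omega^\bullet(Y_N)\otimes\MM_N$ commuting with $\du$. The functionals $\int_m$ define a chain map
\[
\textstyle\int^\Theta\colon\cK(S)\lto S,
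\]
whose component in degree $m$ is $(\int_m\otimes1)\,\tau\,j_m$. Here the target is identified with the normalized cochains on $\Theta^{\bullet+1}$. By the naturality of $\tau$, the pull-back of $\tr\varpi$ to $\Theta^{\bullet+1}\times Y_N$ is $(\int^\Theta\otimes\tr)\,\tau\,\Phi(\widehat\omega)$.

The map $\int^\Theta$ is the identity on column $0$, and it preserves the polynomial degree $w$ in $\theta$ and $\epsilon$. We claim that it vanishes on all other columns. In polynomial degree $w\geq1$, the algebra $S$ is spanned by $\theta\epsilon^{w-1}$ and $\epsilon^w$, of degrees $w-1$ and $w$; for $w=0$ it is spanned by $1$. On the other hand, column $j$ lies in total degrees $\leq w-j$. So the only element to consider is $z=\epsilon^{w-1}\ud\epsilon$, in column $1$. This is a cocycle of $\cK(S)$, since $D\epsilon=0$ and $[\epsilon^{w-1},\epsilon]=0$. Hence $\int^\Theta z$ is a closed multiple of $\theta\epsilon^{w-1}$, so it is zero. This proves the claim.

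Only column $0$ of $\widehat\omega$ remains. As $S$ is supercommutative, the trace of its image under $\Phi$ depends only on its class in $\DR^\bullet_R\cA$, which is $\omega$. So the pull-back of $\tr\varpi$ is $\epsilon^n\tr\omega$. This is condition (2) of Definition~\ref{def:integrates}.

\smallskip\noindent\emph{Step 3: non-degeneracy.}
Fix $x\in\Rep(A,N)$, and let $T=\Der_R(\cA,\MM_N)$ be the tangent complex of $Y_N$ at $x$. Linearizing the definitions gives
\[
T_x\tX_m=Z^0(\cC_m\otimes T),\qquad T_xX_m=Z^0(C(\Delta^m)\otimes T).
\]
The second simplicial vector space corresponds to $T$ under the Dold--Kan equivalence. The first maps to it by a trivial fibration, as $\tX\to X$ is a hypercover. So $H_l(T_x\tX_\bullet)=H^{-l}(T)$.

Let $\vol_l\in\cC_l^l$ be the cochain whose value on $(i_0,\dots,i_l)$ is the sign of this sequence if it is a permutation of $[l]$, and zero otherwise. Its coboundary is an alternating function of $l+2$ elements of $[l]$, hence zero. It also vanishes on all thick faces. So the class of a cocycle $u\in T^{-l}$ is represented by the normalized cycle $\vol_l\otimes u$.

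Let $u\in T^{-l}$ and $v\in T^{-(n-l)}$ be cocycles. We evaluate $\tr\varpi_n$ on $\sigma^*\vol_l\otimes u$ and $\sigma'^*\vol_{n-l}\otimes v$. Only $\widehat\omega_2$ is involved, and its component in column $j$ has weight $n+j$. A word in this component contains two de Rham differentials. It can contribute only if they have weights $l$ and $n-l$ and all other letters have weight $0$, because $x$ kills positive weights. Hence only column $0$ contributes, and there $\int_n=\ev_n$. Now
\begin{align*}
\sum\sgn(\sigma,\sigma')\,\ev_n(\sigma^*\vol_l\cup\,\sigma'^*\vol_{n-l})&=1,\\
\sum\sgn(\sigma,\sigma')\,\ev_n(\sigma'^*\vol_{n-l}\cup\,\sigma^*\vol_l)&=(-1)^{l(n-l)},
\end{align*}
since a single shuffle contributes to each sum. Thus, after summing over shuffles, the two cochains behave as if they commuted in the graded sense. It follows that the pairing \eqref{eq:pairing} of the two classes is $\pm(\tr\omega)_x(u,v)$, with a sign depending only on $l$ and $n$. Since $(\tr\omega)_x$ is a perfect pairing of complexes, it is perfect on cohomology.
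\end{proof}

Note that the non-degeneracy of $\omega$ was used only in Step 3, and only through that of the forms $\tr\omega$.

\section{Double Courant algebroids}

Let $(A,E,\ii{-,-},\partial,\cc{-,-})$ be an $R$-linear double Courant--Dorfman algebra \cite[Definition 6.2]{AFH}. It consists of an $A$-bimodule $E$, a symmetric pairing with values in $A\otimes A$, a derivation $\partial\colon A\to E$, and a bracket with values in $E\otimes A\oplus A\otimes E$. We need its axioms only through the following result \cite[Theorem 9.2 and Corollary 9.3]{AFH}. If $A$ and $E$ are finitely generated, then $E_N$ is a Courant--Dorfman algebra over $A_N$ in the sense of \cite{Roy09}. Its pairing, bracket and anchor are given, for constant matrices $\phi$ and $\psi$, by
\begin{equation}\label{eq:KR}
\begin{gathered}
\langle e^\phi,f^\psi\rangle=\tr\big(\ii{e,f}'\phi\,\ii{e,f}''\psi\big),\qquad
[e^\phi,f^\psi]=\tr\big(\cc{e,f}'\phi\,\cc{e,f}''\psi\big),\\
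\rho(e^\phi)(a)=\ii{e,\partial a}'\phi\,\ii{e,\partial a}''.
\end{gathered}
\end{equation}
Moreover, $E_N$ is a Courant algebroid if $E$ is a double Courant algebroid, that is, if $E$ is projective and the pairing gives an isomorphism $E\to E^\vee$.

\subsection{Detecting identities on representations}
A smooth algebra may have too few finite-dimensional representations to detect identities. The next lemma shows that this can be remedied without changing the representation schemes.

\begin{lemma}\label{lem:separate}
Let $A$ be smooth, $V$ a finitely generated projective bimodule graded in positive weights, and $\cA=T_AV$. Let $\mathfrak n\subset A$ be the intersection of the kernels of all finite-dimensional representations. Put $\bar A=A/\mathfrak n$ and $\bar\cA=\cA/(\mathfrak n)$.
\begin{enumerate}
\item[(a)] The algebra $\bar A$ is smooth, $\bar\cA$ is the tensor algebra of a finitely generated projective $\bar A$-bimodule, and $\bar\cA_N=\cA_N$. Every $R$-linear derivation of $\cA$ descends to $\bar\cA$.
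\item[(b)] An element of $\bar\cA$ whose universal matrix vanishes for all $N$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The bimodule $\bar\Omega=\bar A\otimes_A\Omega^1_RA\otimes_A\bar A$ is a summand of a free $\bar A$-bimodule. So its elements are separated by maps to finite-dimensional bimodules $M$ over finite-dimensional quotients $A'$ of $A$. Such a map gives a homomorphism from $A$ to the finite-dimensional algebra $A'\ltimes M$, which must kill $\mathfrak n$. Hence $\du\mathfrak n$ maps to zero in $\bar\Omega$. It follows that $\Omega^1_R\bar A=\bar\Omega$ is projective, and that any $R$-linear derivation maps $\mathfrak n$ into the ideal $(\mathfrak n)$. The entries of elements of $\mathfrak n$ vanish at all closed points of the reduced scheme $\Rep(A,N)$, so $\bar\cA_N=\cA_N$. Finally, $\bar\cA=T_{\bar A}(\bar A\otimes_AV\otimes_A\bar A)$. This proves (a).

For (b), we embed $\bar\cA$ in the tensor algebra of a free bimodule with homogeneous basis $v_1,\dots,v_r$. A non-zero element of this algebra has a non-zero component $\sum a_0v_{i_1}a_1\cdots v_{i_p}a_p$ for some word $(i_1,\dots,i_p)$. Choose a finite-dimensional representation $x$ of $\bar A$ such that $\sum x(a_0)\otimes\dots\otimes x(a_p)\neq0$. There are then matrices $\phi_l$ with
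\[
\textstyle\sum x(a_0)\phi_1x(a_1)\cdots\phi_px(a_p)\neq0 .
\]
Let $\eta_1,\dots,\eta_p$ be free graded commutative variables, with $\eta_l$ of the same weight as $v_{i_l}$. Extend $x^{\oplus(p+1)}$ by sending $v_i$ to the block matrix that has $\eta_l\phi_l$ in position $(l-1,l)$ whenever $i_l=i$, and zeros elsewhere. The $(0,p)$ block of the image of our element is $\eta_1\cdots\eta_p$ times the displayed sum, so it is not zero.
\end{proof}

\subsection{The $\NN Q$-algebra of a double Courant algebroid}
We recall Roytenberg's construction \cite[\S\S3, 4]{Roy02}; see \cite{KW} for the algebraic setting. Let $\cE$ be a Courant algebroid on a smooth affine variety $Z$, and $\nabla$ a connection on $\cE$ preserving the pairing. Its torsion is the alternating tensor
\[
C(e,f,g)=\langle\nabla_{\rho e}f-\nabla_{\rho f}e-[e,f],g\rangle+\langle\nabla_{\rho g}e,f\rangle .
\]
On $Y=\cE[1]\times_ZT^*[2]Z$, let $\xi$ be the tautological section of $\cE$, and $p$ the tautological covector. Put
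\begin{equation}\label{eq:roytenberg}
\lambda_Y=\langle p,\du z\rangle\pm\tfrac12\langle\xi,\nabla\xi\rangle,\qquad
H_Y=\pm\langle p,\rho\xi\rangle\pm\tfrac16C(\xi,\xi,\xi),
\end{equation}
where $\langle p,\du z\rangle$ is the Liouville form. The signs are universal, and their values will not matter. Then $\du\lambda_Y$ is symplectic of weight $2$, and the Hamiltonian vector field of $H_Y$ has square zero. This is the symplectic $\NN Q$-manifold of $\cE$.

\begin{proposition}\label{prop:courant}
Let $E$ be an $R$-linear double Courant algebroid over a smooth $R$-algebra $A$. There is a bisymplectic $\NN Q$-algebra $(\bar\cA,Q,\omega)$ of weight $2$ over $\bar A$ such that, for every $N$, the pair $(\Rep(\bar\cA,N),\tr\omega)$ is the symplectic $\NN Q$-manifold of $E_N$.
\end{proposition}

\begin{proof}
Let $\cA=T_A(E^\vee\oplus\DDer_RA)$, with the two summands in weights $1$ and $2$. By \cite[\S3.3]{VdB08a}, $(E^\vee)_N$ is the dual of $E_N$, and $(\DDer_RA)_N=\Der A_N$. So
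\[
\Rep(\cA,N)=E_N[1]\times_{\Rep(A,N)}T^*[2]\Rep(A,N).
\]

We first show that \eqref{eq:roytenberg} comes from $\cA$. Choose dual bases $e_s\in E$ and $\xi^s\in E^\vee$, so that $e=\sum\xi^s(e)'\,e_s\,\xi^s(e)''$ for all $e\in E$. Similarly, choose dual bases $\alpha_t\in\Omega^1_RA$ and $p^t\in\DDer_RA$. The tautological section and the Liouville form are
\[
\xi=\sum\tr(e_s\xi^s),\qquad\langle p,\du z\rangle=\sum\tr(p^t\alpha_t).
\]
The dual bases exhibit $E_N$ as a summand of a trivial bundle. The resulting connection is given, for constant $\phi$, by
\[
\nabla^0e^\phi=\sum\tr\Big(e_s\,\du\big(\xi^s(e)''\phi\,\xi^s(e)'\big)\Big).
\]
We use the metric connection $\nabla$ defined by
\[
2\langle\nabla u,v\rangle=\langle\nabla^0u,v\rangle-\langle u,\nabla^0v\rangle+\du\langle u,v\rangle .
\]

The formulas \eqref{eq:KR} for the pairing and the anchor remain valid for non-constant matrices, by linearity. Consequently,
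\[
\langle\nabla e^\phi,f^\psi\rangle=\tr(\gamma'\phi\,\gamma''\psi)
\]
for an element $\gamma\in\Omega^1_RA\otimes A\oplus A\otimes\Omega^1_RA$ that depends on $e$ and $f$, but not on $N$. Contraction with $\rho(g^\chi)$ replaces each letter $\du a$ by $\ii{g,\partial a}'\chi\ii{g,\partial a}''$. Likewise, \eqref{eq:KR} shows that $\langle[e^\phi,f^\psi],g^\chi\rangle$ is a sum of single traces. Therefore $C(e^\phi,f^\psi,g^\chi)$ is a finite sum of terms
\[
\tr(a\phi\,b\psi\,c\chi)\qquad\text{and}\qquad\tr(a\phi\,b\chi\,c\psi),
\]
with $a,b,c\in A$ independent of $N$. Since $C$ is a tensor, we may substitute the matrices $\xi^s$ for $\phi$, $\psi$ and $\chi$. Also $\langle p,\rho\xi\rangle=\sum\tr(\rho_s\xi^s)$, where $\rho_s=\ii{e_s,\partial-}\in\DDer_RA$ is regarded as an element of $\cA^2$. Altogether, there are $\lambda\in\DR^1_R\cA$ of weight $2$ and $H\in\DR^0_R\cA$ of weight $3$ whose traces are \eqref{eq:roytenberg} for every $N$. Explicitly,
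\[
\lambda=\sum p^t\alpha_t\pm\tfrac12\sum\ii{e_r,e_s}'\,\xi^r\,\ii{e_r,e_s}''\,\du\xi^s+\cdots,
\]
where the omitted terms contain two undifferentiated letters $\xi^s$.

Let $\omega=\du\lambda$. Contraction with $\omega$ is a map $\DDer_R\cA\to\Omega^1_R\cA$ between finitely generated projective graded bimodules. Reduce it modulo the ideal $\cA^{>0}$. The target becomes $\Omega^1_RA\oplus E^\vee\oplus\DDer_RA$, and the source becomes its dual. Only the two displayed terms of $\lambda$ contribute to the reduced map. Up to sign, the first gives the duality between $\Omega^1_RA$ and $\DDer_RA$, and the second gives the pairing $E\to E^\vee$. These are isomorphisms. By the graded Nakayama lemma, so is contraction with $\omega$.

Applying $(-)_\natural$, we obtain an isomorphism $\Der_R\cA\to\DR^1_R\cA$ (cf.\ \cite[\S4.2]{CBEG}). Let $Q$ be the derivation of weight $1$ whose contraction with $\omega$ is $\du H$. Then $Q\omega=0$, by Cartan's formula. On $\Rep(\cA,N)$, the derivation $Q$ induces the Hamiltonian vector field of $\tr H$, which has square zero. So the universal matrices of $Q^2a$ vanish for all $a\in\cA$. By Lemma~\ref{lem:separate}, $Q$ descends to $\bar\cA$, and $Q^2=0$ there. The image of $\omega$ in $\DR^2_R\bar\cA$ is bisymplectic, by base change, and has the same traces.
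\end{proof}

\subsection{The integration theorem}

\begin{theorem}\label{thm:main}
Let $E$ be an $R$-linear double Courant algebroid over a smooth $R$-algebra $A$. There are a cosimplicial smooth $R$-algebra $\cG_\bullet$, with $\cG_0=\bar A$, and forms
\[
\varpi_2\in\DR^2_R\cG_2,\qquad\varpi_1\in\DR^3_R\cG_1,\qquad\varpi_0\in\DR^4_R\cG_0,
\]
with the following property. For every $N$, the pair $(\Rep(\cG_\bullet,N),\tr\varpi)$ is a $2$-shifted symplectic affine algebraic Lie $2$-groupoid over $\Rep(A,N)$ that integrates the Courant algebroid $E_N$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:forms} to the $\NN Q$-algebra of Proposition~\ref{prop:courant}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:courant} also applies to a double Poisson bracket on a smooth algebra. One takes $\cA=T_A\DDer_RA$, with $\DDer_RA$ in weight $1$, the Liouville form as $\lambda$, and the bivector of the bracket as $H$. Theorem~\ref{thm:forms} then gives the first row of the chart in the introduction. Indeed, $\tX=X$ is the nerve of a groupoid, and $\tr\varpi_0$ vanishes because it equals its van Est image. So $\tr\varpi_1$ is closed and multiplicative.
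\end{remark}

\section{Algebraicity of the leaves}

In this section $A$ is any finitely generated $R$-algebra. A double derivation $\zeta\in\DDer_RA$ and a matrix $\phi\in\MM_N$ define a vector field $\zeta^\phi$ on $\Rep(A,N)$. Its value at $x$ is the derivation
\[
a\longmapsto x(\zeta'a)\,\phi\,x(\zeta''a).
\]
We call a subspace $\mathcal D\subset\DDer_RA$ \emph{involutive} if, for every $N$, the $A_N$-module $\cF_N$ spanned by the fields $\zeta^\phi$ with $\zeta\in\mathcal D$ is closed under the Lie bracket.

Choose generators $a_1,\dots,a_r$ of $A$, so that $\Rep(A,N)\subset\MM_N^r$. Apply the theorems of Nagano and Sussmann \cite{Nag,Sus} to the Lie algebra of polynomial vector fields on $\MM_N^r$ that restrict to elements of $\cF_N$. They partition the closed points of $\Rep(A,N)$ into \emph{leaves}. The leaves are the orbits of the flows of the fields $\zeta^\phi$. Each is a connected immersed complex submanifold, whose tangent spaces are spanned by these fields. A holomorphic curve contained in a leaf is tangent to it.

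\begin{theorem}\label{thm:leaves}
Let $\mathcal D\subset\DDer_RA$ be involutive. Every leaf in $\Rep(A,N)$ is a smooth irreducible locally closed algebraic subvariety.
\end{theorem}

\begin{proof}
For $x,y\in\Rep(A,N)$, let $D(y,x)\subset\MM_N^r$ be the span of the vectors
\begin{equation}\label{eq:vectors}
\big(y(\zeta'a_k)\,\phi\,x(\zeta''a_k)\big)_{k=1,\dots,r},\qquad\zeta\in\mathcal D,\quad\phi\in\MM_N .
\end{equation}
Fix $x$, and let $L$ be its leaf, of dimension $d$. Then $T_yL=D(y,y)$ for $y\in L$.

Identify $\MM_{2N}$ with the $2\times2$ matrices over $\MM_N$, and let $L_2\subset\Rep(A,2N)$ be the leaf of $x\oplus x$. If $\phi$ is supported in the first diagonal block, the flow of $\zeta^\phi$ preserves direct sums and acts on the first summand by the corresponding flow on $\Rep(A,N)$. Hence $y\oplus x\in L_2$ for all $y\in L$. Taking $\phi$ in each block in turn, we find
\begin{equation}\label{eq:blocks}
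T_{y\oplus x}L_2=\begin{pmatrix}D(y,y)&D(y,x)\\D(x,y)&D(x,x)\end{pmatrix}.
\end{equation}
For $y=x$ this gives $\dim L_2=4d$. Therefore $\dim D(y,x)+\dim D(x,y)=2d$ for all $y\in L$. By semicontinuity, both dimensions are at least $d$ when $y$ is near $x$. So both are equal to $d$ for $y$ near $x$ in $L$.

Conjugation by $g_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ permutes the vector fields $\zeta^\phi$, and hence the leaves. It fixes $x\oplus x$, so it preserves $L_2$. Thus the curve
\[
g_t\,(y\oplus x)\,g_t^{-1}=\begin{pmatrix}y&t(x-y)\\0&x\end{pmatrix}
\]
lies in $L_2$. Differentiating at $t=0$ and using \eqref{eq:blocks}, we obtain
\begin{equation}\label{eq:secant}
y-x\in D(y,x)\qquad\text{for all }y\in L.
\end{equation}

Choose $d$ of the vectors \eqref{eq:vectors}, say $v_1(y),\dots,v_d(y)$, which form a basis of $D(x,x)$ when $y=x$. They depend polynomially on $y$, and they form a basis of $D(y,x)$ for $y$ near $x$ in $L$. Let $Z\subset\Rep(A,N)$ be the closed subscheme defined by
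\[
(y-x)\wedge v_1(y)\wedge\dots\wedge v_d(y)=0 .
\]
By \eqref{eq:secant}, $Z$ contains a neighbourhood of $x$ in $L$. By analytic continuation, it contains $L$. A Zariski tangent vector $v$ to $Z$ at $x$ satisfies $v\wedge v_1(x)\wedge\dots\wedge v_d(x)=0$, so $\dim T_xZ\leq d$. The Zariski closure $\overline L$ is irreducible, because $L$ is a connected complex manifold. It passes through $x$ and lies in $Z$. Hence $\dim\overline L=d$.

Finally, $\cF_N$ preserves the ideal of $\overline L$, so the flows preserve $\overline L$ and its smooth locus. Let $U\subset\overline L$ be the Zariski open set of smooth points at which the fields $\zeta^\phi$ span the tangent space. It is a union of leaves. It contains $L$, since $L$ is dense and so meets the smooth locus. Each leaf in $U$ is open in the analytic topology, and $U$ is connected. Therefore $U=L$.
\end{proof}

\begin{corollary}\label{cor:leaves}
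Let $A$ be a finitely generated $R$-algebra, not necessarily smooth.
\begin{enumerate}
\item[(a)] For every $R$-linear double Courant--Dorfman algebra $E$ over $A$, finitely generated as a bimodule, the leaves of the anchor of $E_N$ are algebraic.
\item[(b)] For every $R$-linear double Poisson bracket on $A$, the symplectic leaves of $\Rep(A,N)$ are algebraic.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $\mathcal D$ consist of the double derivations $\ii{e,\partial-}$, for $e\in E$. By \eqref{eq:KR}, $\cF_N=\rho(E_N)$. This is closed under brackets, because the anchor of a Courant--Dorfman algebra preserves brackets \cite[\S2]{Roy09}. For (b), let $\mathcal D$ consist of the double derivations $\db{a,-}$, for $a\in A$. Then $\cF_N$ is spanned by the Hamiltonian vector fields \cite[Proposition 7.5.2]{VdB08}.
\end{proof}

\begin{remark}
Corollary~\ref{cor:leaves} gives an obstruction to lifting geometric structures to noncommutative geometry. For instance, the linear Poisson structure on $\CC^3$ with $\{z,x\}=x$, $\{z,y\}=\sqrt2\,y$ and $\{x,y\}=0$ has transcendental leaves. So it is not a closed Poisson subvariety of $\Rep(A,N)$ for any finitely generated double Poisson algebra $A$ and any $N$.
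\end{remark}

\end{document}
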